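\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mpc}{\textsf{MPC}}
\newcommand{\local}{\textsf{LOCAL}}
\newcommand{\mis}{\textsf{MIS}}
\newcommand{\mm}{\textsf{MM}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cost}{\mathrm{cost}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{Deterministic Massively Parallel Degree Reduction\\ with One Proposal per Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fischer, Giliberti, and Grunau [SPAA'23] proved the following for the low-space model of Massively Parallel Computation (\mpc) with linear global memory. In a graph of arboricity $\lambda$, one can deterministically find, in $O(\log\log n)$ rounds, an independent set or a matching whose removal leaves maximum degree $\poly(\lambda)$. We give a short, self-contained proof of this theorem, with degree bound $O(\lambda^8)$.

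The proof rests on one rule: every high-degree vertex proposes to a single random neighbor, and every vertex listens only to its $\lambda$ neighbors of highest degree. A first-moment count shows that this rule thins out the vertices above all degree thresholds at once, for independent sets and matchings alike. We need no degree classes, clustering, concentration inequalities, or auxiliary colorings.
\end{abstract}

\section{Introduction}
A sparse graph may contain vertices of enormous degree, and such vertices are the main obstacle to breaking symmetry quickly on machines with little memory. The standard remedy is \emph{degree reduction}: first compute a partial solution that leaves only small degrees, and then finish with an algorithm for low-degree graphs. This paper gives a simpler proof of the strongest deterministic result of this kind that we know of, in which the remaining degree depends only on the arboricity $\lambda$.

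\paragraph{The \mpc\ Model}
The input is a graph $G$ with $n$ vertices and $m$ edges, spread arbitrarily over a set of machines~\cite{KSV10}. In the \emph{low-space} regime, a machine stores $O(n^\alpha)$ words of $O(\log n)$ bits, for a fixed $\alpha\in(0,1)$. In a round, each machine computes on its own data without restriction, and then sends and receives $O(n^\alpha)$ words. The global memory is \emph{linear} if all machines together store $O(n+m)$ words.

\paragraph{Maximal Independent Set and Maximal Matching}
For an independent set $\I$, let $G\setminus\I$ be the graph left after deleting $\I$ and its neighbors. For a matching $\M$, let $G\setminus\M$ be the graph left after deleting the matched vertices. Solving maximal independent set (\mis) or maximal matching (\mm) on the remaining graph completes the partial solution.

\textbf{Randomized \mis\ and \mm.}
The degree reduction for bounded arboricity goes back to Barenboim, Elkin, Pettie, and Schneider~\cite{BEPS16} in the \local\ model. Behnezhad et al.~\cite{BBD19} used it to reach degree $\poly(\lambda,\log n)$ in $O(\log^2\log n)$ low-space \mpc\ rounds. Ghaffari, Grunau, and Jin~\cite{GGJ20} improved this to $O(\log\log n)$ rounds.

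\textbf{Deterministic \mis\ and \mm.}
Czumaj, Davies, and Parter~\cite{CDP21} solve both problems in $O(\log\Delta+\log\log n)$ rounds on graphs of maximum degree $\Delta$. Fischer, Giliberti, and Grunau~\cite{FGG23} replaced $\Delta$ by $\lambda$ through a deterministic reduction to degree $\poly(\lambda)$. See~\cite{BLMU26} for a recent overview and for applications to ruling sets.

\subsection{Deterministic Algorithms and Derandomization}
With all-to-all communication, the method of conditional expectations fixes $O(\log n)$ random bits in $O(1)$ rounds, provided that the objective is a sum of terms that single machines can evaluate~\cite{CPS20,CDP21}. A fast deterministic algorithm therefore needs a random process with short seeds, and an objective whose terms fit in memory. Under linear global memory, the second requirement is the delicate one.

\subsection{Our Contribution}
We reprove the main theorem of~\cite{FGG23}, their Theorem~1.1, in the following form.

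\begin{theorem}\label{thm:main}
There is a deterministic low-space \mpc\ algorithm with linear global memory that, given a graph $G$ and an integer $\lambda\ge1$ bounding its arboricity, computes in $O(\log\log n)$ rounds an independent set $\I$ (or a matching $\M$) such that $G\setminus\I$ (or $G\setminus\M$) has maximum degree less than $(12\lambda^2)^4$.
\end{theorem}

Neither $\lambda$ nor the maximum degree is restricted. Beyond elementary facts, the proof uses only constant-round sorting and its standard companions as black boxes. Appendix~\ref{app:unknown} shows that $\lambda$ need not be given: the degree bound then becomes $O(\lambda^{16})$, and the round and memory bounds stay the same.

For every constant $\varepsilon>0$, the algorithm of~\cite{CDP21} computes an \mis\ and an \mm\ deterministically in $O(\log\Delta+\log\log n)$ rounds, with $O(n^\varepsilon)$ local and $O(n^{1+\varepsilon}+m)$ global memory. Running it on the remaining graph recovers Theorem~1.2 of~\cite{FGG23}.

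\begin{corollary}
For every constant $\varepsilon>0$, \mis\ and \mm\ can be solved deterministically in $O(\log\lambda+\log\log n)$ low-space \mpc\ rounds with $O(n^{1+\varepsilon}+m)$ global memory.
\end{corollary}

We do not revisit the further \mis, \mm, and coloring algorithms of that paper.

\subsection{Comparison with the State-of-the-Art}
\paragraph{Earlier Approaches}
The routine of~\cite{BEPS16} handles one scale of degrees at a time. The scales are processed one after another in~\cite{BBD19}, and overlapped in a pipeline in~\cite{GGJ20}. The simplest previous proof we know of is that of~\cite{FGG23}. It splits the vertices into degree classes, extracts a subgraph with controlled degrees for each class, and analyzes a sampling process on that subgraph by the second moment. A clustering keeps the classes apart, and a recurrence bounds the delay that higher classes cause to lower ones. The \mpc\ simulation adds a class-by-class preprocessing, Linial's coloring to shorten the seeds, and a separate argument for very large degrees.

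\paragraph{Our Approach}
We replace the routine of~\cite{BEPS16} by a step that involves no scale. Conflicts are decided in favor of the higher degree, so the vertices above a threshold are unaffected by the proposals from below it. Each vertex makes only one proposal, so a vertex far above the threshold needs no special treatment. One count thus covers every threshold (Lemma~\ref{lem:step}), and this count is the new ingredient.

The rest of the proof shrinks as a result. Each term of the count involves at most two proposers, so a step can be derandomized however large the degrees are. Progress is recorded by a single potential, essentially a power sum of the degrees whose exponent grows with each step. The same power sum bounds the memory needed for graph exponentiation.

\paragraph{Borrowed Ideas}
Removing a high-degree vertex through a neighbor, and using arboricity to show that few such neighbors are overloaded, is the idea of~\cite{BEPS16}. Random proposals and priority by degree come from Israeli and Itai~\cite{II86} and Luby~\cite{Lub86}. Letting each vertex select $O(\lambda)$ edges appears in Solomon's sparsifier~\cite{Sol18}, and the heaviest ones are selected in~\cite{Che26,GG26}.

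Discarding irrelevant vertices to pay for exponentiation is from~\cite{BBD19}. Making progress on all scales while the radius doubles, and charging memory to a nearby vertex of largest degree, are from~\cite{GGJ20,FGG23}. Fixing the seeds of many steps together follows~\cite{CDP21}. Storing neighborhoods by their walks resembles the tree-shaped views of~\cite{GG26}, and our walk count is a crude form of an inequality in~\cite{FG09}.

\section{Preliminaries}
\paragraph{Notation}
Logarithms are binary, and $n$ is larger than a suitable constant. The symbols $n$ and $m$ always refer to the input graph $G$. Vertices have distinct identifiers of $b=O(\log n)$ bits. We write $N[v]$ for the set consisting of $v$ and its neighbors, and $\Delta(H)$ for the maximum degree of a graph $H$.

\paragraph{Arboricity}
The arboricity is the least number of forests that cover the edges. Rooting the trees and directing each edge toward its root shows that every subgraph of $G$ has an orientation with out-degree at most $\lambda$. We use nothing else about arboricity, and the algorithm never computes this orientation.

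\paragraph{Primitives in Low-Space \mpc}
Sorting, prefix sums, predecessor search, and summation by key can be done deterministically in $O(1)$ rounds, with global memory linear in the size of the data~\cite{Goo99,GSZ11}. They yield degrees, sorted neighbor lists, and table look-ups. They also yield the \emph{join} of two tables, which lists all pairs of records with equal keys, in $O(1)$ rounds and memory linear in the input and output (Appendix~\ref{app:tools}).

\paragraph{Derandomization Framework}
The following lemma is standard~\cite{CPS20,CDP21}. Appendix~\ref{app:tools} recalls its proof.

\begin{lemma}\label{lem:fix}
Let $\sigma$ be uniform in a set of $n^{O(1)}$ seeds, indexed by consecutive integers. Let $F(\sigma)=\sum_iF_i(\sigma)$, where $F_i$ takes nonnegative integer values at most $n^{O(1)}$ and machine $i$ can evaluate it on every seed. In $O(1)$ rounds, all machines can learn a seed $\sigma^*$ with $F(\sigma^*)\le\E[F]$.
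\end{lemma}

\paragraph{Graph Exponentiation}
In a \local\ algorithm, each vertex starts with its list of neighbors and exchanges messages with them in rounds. Its state after $r$ rounds is determined by the neighbor lists of the vertices within distance $r$. We collect these lists by repeated doubling~\cite{LW10}, in the following form.

A \emph{walk} of length $r$ is a sequence $v_0,\dots,v_r$ with $v_{i+1}\in N[v_i]$, so a walk may pause. Let $W_r(H)$ be the table of all such walks in $H$. The walks starting at $v$ reveal the neighbor lists within distance $r-1$ of $v$. Joining $W_r(H)$ with itself, last vertex to first vertex, gives $W_{2r}(H)$. When vertices are deleted, we update the table by dropping the walks that contain them.

\section{Deterministic Arboricity-Based Degree Reduction}
Section~\ref{sec:local} defines a randomized step and shows that it makes progress at all degrees. Section~\ref{sec:mpc} derandomizes first one step and then many steps at a time, and concludes with the proof of Theorem~\ref{thm:main}.

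\subsection{The \local\ Algorithm}\label{sec:local}
Let $H$ be a subgraph of $G$. All degrees and neighborhoods below are taken in $H$. Put $\tau=12\lambda^2$, and for every integer $t\ge\tau$ let
\[
V_t=\{v:\deg(v)\ge t^4\}.
\]
The vertices of $V_\tau$ are called \emph{high}. Order all vertices by degree, breaking ties by identifier. The \emph{parents} of a vertex are its $\lambda$ largest neighbors in this order, or all its neighbors if it has fewer. The \emph{candidates} of a high vertex $v$ are its $\ell(v)=\lfloor\sqrt{\deg(v)}\rfloor$ neighbors of smallest identifier, numbered from $0$. The restriction to candidates only serves to save memory in Lemma~\ref{lem:one}.

\medskip\noindent A \emph{step} on $H$ is the following.
\begin{enumerate}
\item Every high vertex $v$ makes a \emph{proposal} $(v,u)$ to one random candidate $u$. The proposal is \emph{valid} if $v$ is a parent of $u$.
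\item Two distinct valid proposals $(v,u)$ and $(v',u')$ \emph{clash} if $u'\in N[u]$. The one with the smaller proposer \emph{loses} the clash.
\item Every valid proposal $(v,u)$ that loses no clash is \emph{accepted}. For \mis, add $u$ to $\I$ and delete $N[u]$. For \mm, add $\{u,v\}$ to $\M$ and delete $u$ and $v$.
\end{enumerate}

A step takes five \local\ rounds, in which the vertices send, in turn, their degrees, their proposals, their largest valid proposer, their acceptances, and notice of their deletion.

For a high vertex $v$, let $\cost(v)$ be $1$ if its proposal is invalid, and otherwise the number of clashes that its proposal loses. In both problems, \emph{a high vertex of cost $0$ is deleted}.

The proposals are drawn from a shared seed by polynomial hashing in the style of~\cite{CW79}. Take a prime $p\ge b\,\Delta(H)$, and let $P_v\in\mathbb{F}_p[X]$ be the polynomial whose $b$ coefficients are the bits of the identifier of $v$. The \emph{seed} is a uniformly random $(x,y,z)\in\mathbb{F}_p^3$. Vertex $v$ computes $h(v)=yP_v(x)+z\in\{0,\dots,p-1\}$ and proposes to candidate number $h(v)\bmod\ell(v)$.

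\begin{lemma}[Proposals]\label{lem:hash}
A given proposal $(v,u)$ is made with probability at most $2/\ell(v)$. For $v\ne v'$, given proposals $(v,u)$ and $(v',u')$ are both made with probability at most $5/(\ell(v)\ell(v'))$.
\end{lemma}
\begin{proof}
The value $h(v)$ is uniform, and each residue modulo $\ell(v)$ occurs at most $\lceil p/\ell(v)\rceil\le 2p/\ell(v)$ times in $\{0,\dots,p-1\}$. This gives the first bound. The nonzero polynomial $P_v-P_{v'}$ vanishes at $x$ with probability at most $b/p\le1/\Delta(H)\le1/(\ell(v)\ell(v'))$. For every other $x$, the pair $(h(v),h(v'))$ is uniform in $\mathbb{F}_p^2$, so both proposals are made with conditional probability at most $4/(\ell(v)\ell(v'))$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}[Progress at Every Threshold]\label{lem:step}
For every seed, the accepted proposals form a matching, and their receivers form an independent set. Moreover, for every integer $t\ge\tau$,
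\[
\E\Big[\sum_{v\in V_t}\cost(v)\Big]\le\frac{|V_t|}{t}.
\]
\end{lemma}
\begin{proof}
Two accepted proposals $(v,u)$ and $(v',u')$ do not clash, so $u$ and $u'$ are distinct and non-adjacent. As $v$ is adjacent to $u$, we have $v\ne u'$, and likewise $v'\ne u$. Also $v\neq v'$, since no vertex proposes twice. This proves the first claim.

Fix an orientation of $H$ with out-degree at most $\lambda$. Note that $\ell(v)\ge t^2$ for all $v\in V_t$, and that the vertices of $V_t$ are larger than all other vertices.

\emph{Invalid proposals.} Suppose that a vertex $u$ has $j$ neighbors in $V_t$. They are its $j$ largest neighbors, so exactly $\max(0,j-\lambda)$ of them are not parents of $u$. At most $\lambda$ edges leave $u$, so this number is at most the number of edges directed from $V_t$ into $u$. Summing over $u$, there are at most $\lambda|V_t|$ pairs $(v,u)$ in which $v\in V_t$ is a neighbor but not a parent of $u$. Each pair is proposed with probability at most $2/t^2$.

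\emph{Clashes.} If a vertex of $V_t$ loses a clash, then both proposers lie in $V_t$. Name the two proposals $(v,u)$ and $(v',u')$ so that $u'$ is either $u$ or an out-neighbor of $u$. Given $v$, there are $\ell(v)$ choices for $u$, at most $\lambda+1$ choices for $u'$, and at most $\lambda$ choices for the parent $v'$ of $u'$. Each combination occurs with probability at most $5/(\ell(v)t^2)$. Hence the expected number of these clashes is at most $5\lambda(\lambda+1)|V_t|/t^2$, and each has one loser.

In total, the expected cost is at most $(2\lambda+5\lambda(\lambda+1))|V_t|/t^2\le12\lambda^2|V_t|/t^2\le|V_t|/t$.
\end{proof}

We combine all thresholds into one potential. For an integer $s\ge0$, let
\[
w_s(v)=\sum_{t\ge\tau\,:\,v\in V_t}t^s
\qquad\text{and}\qquad
\Phi_s(H)=\sum_{v}w_s(v)=\sum_{t\ge\tau}t^s\,|V_t|.
\]
Deleting vertices cannot increase $\Phi_s$. Call $H$ \emph{$s$-good} if $\Phi_s(H)\le2m$. The input graph is $0$-good, because $w_0(v)\le\deg(v)$.

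\begin{lemma}[Potential]\label{lem:potential}
Let $H'$ be the result of a step on $H$, and let $F=\sum_{v\in V_\tau}w_{s+1}(v)\,\cost(v)$, with weights taken in $H$. Then $\Phi_{s+1}(H')\le F$ for every seed, and $\E[F]\le\Phi_s(H)$.
\end{lemma}
\begin{proof}
A surviving high vertex has cost at least $1$, and no weight increases. This gives the first claim. By Lemma~\ref{lem:step},
\[
\E[F]=\sum_{t\ge\tau}t^{s+1}\,\E\Big[\sum_{v\in V_t}\cost(v)\Big]\le\sum_{t\ge\tau}t^s|V_t|=\Phi_s(H).\qedhere
\]
\end{proof}

\subsection{\mpc\ Simulation and Derandomization}\label{sec:mpc}
All algorithms in this section are deterministic, with $O(n^\alpha)$ local and $O(n+m)$ global memory. Let $C=\lceil120/\alpha\rceil$. The first $C$ steps are taken one at a time, without gathering any neighborhood.

\begin{lemma}[Single Step]\label{lem:one}
If $H$ is $s$-good and $s<C$, then in $O(1)$ rounds we can perform a step on $H$ whose result is $(s+1)$-good.
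\end{lemma}
\begin{proof}
Take a prime $p\in[bn,2bn]$, so that there are $n^{O(1)}$ seeds. The function $F$ of Lemma~\ref{lem:potential} is a sum with one term for each possible invalid proposal and one for each possible clash. A term can be evaluated on any seed from $O(1)$ words: the identifiers and $\ell$-values of its proposers, the candidate numbers involved, and one weight. So it suffices to list the terms in linear memory.

Parents and candidates are found by sorting the edges. There are at most $2m$ possible proposals. Let $U$ be the set of all candidates. Every high vertex has $\ell(v)\le\deg(v)/\tau^2$, so $|U|\le2m/\tau^2$. The graph $H[U]$ has at most $\lambda|U|$ edges, so there are at most $3\lambda|U|$ ordered pairs $(u,u')$ in $U$ with $u'\in N[u]$. Each vertex can receive valid proposals from at most $\lambda$ vertices. Joining the pairs with the possible valid proposals, first on $u$ and then on $u'$, therefore lists all possible clashes using at most $3\lambda^3|U|\le m$ records.

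Lemma~\ref{lem:fix} now finds a seed with $F\le\Phi_s(H)\le2m$. Evaluating the listed terms on this seed gives the costs, and hence the accepted proposals and the deleted vertices.
\end{proof}

To \emph{prune} a graph is to discard every vertex that is neither high nor adjacent to a high vertex. This leaves the degrees of high vertices unchanged. In a pruned graph, the potential controls the cost of exponentiation.

\begin{lemma}[Counting Walks]\label{lem:walks}
Let $H$ be nonempty, pruned, and $s$-good, and let $1\le r\le\alpha s/20$. Then $\Delta(H)^s\le n^{10}$, the table $W_r(H)$ occupies at most $2m$ words, and the walks starting at any one vertex occupy at most $n^\alpha$ words.
\end{lemma}
\begin{proof}
Write $d(v)=\deg(v)+1$. If $v$ is high and $t\ge12$ is the largest integer with $v\in V_t$, then $d(v)\le(t+1)^4\le t^5$. Hence
\begin{equation}\label{eq:moment}
\sum_{v\text{ high}}d(v)^{s/5}\le\Phi_s(H)\le2m\le n^2.
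\end{equation}
The largest value $d_{\max}$ of $d$ is attained at a high vertex, so $d_{\max}^s\le n^{10}$. The walks from one vertex occupy at most $(r+1)d_{\max}^r\le d_{\max}^{2r}\le n^{20r/s}\le n^\alpha$ words.

For the total, specify a walk by a vertex $u$ of largest degree on it, a position at which $u$ occurs, and $r$ moves leading outward from that position. Each move has at most $d(u)$ options, so there are at most $(r+1)\sum_ud(u)^r$ walks. Since $H$ is pruned, every $u$ lies in $N[v]$ for some high $v$ with $d(v)\ge d(u)$. Thus the number of words is at most
\[
(r+1)^2\sum_ud(u)^r\le(r+1)^2\sum_{v\text{ high}}d(v)^{r+1}\le\sum_{v\text{ high}}d(v)^{3r}\le2m,
\]
where we used $(r+1)^2\le4^r\le d(v)^r$, then $3r\le s/5$ and~\eqref{eq:moment}.
\end{proof}

\begin{lemma}[Multiple Steps]\label{lem:many}
Let $H$ be nonempty, pruned, and $s$-good, and let $k\ge1$ satisfy $Ck\le s$ and $k\le\log n/\log\log n$. Given $W_{6k}(H)$, in $O(1)$ rounds we can perform $k$ steps on $H$ whose result is $(s+k)$-good.
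\end{lemma}
\begin{proof}
Lemma~\ref{lem:walks} applies with $r=6k$. So, by sorting and prefix sums, we can place the walks starting at each vertex on a single machine, within linear global memory.

Let $\Delta=\Delta(H)$, take a prime $p\in[b\Delta,2b\Delta]$, and consider $k$ steps with independent seeds. Degrees only decrease, so $p$ is large enough for all of them. Applying Lemma~\ref{lem:potential} to each step, conditioned on the earlier seeds, shows that the result $H'$ satisfies $\E[\Phi_{s+k}(H')]\le\Phi_s(H)\le2m$.

The number of seed sequences is $p^{3k}\le(2b)^{3k}\Delta^{3k}=n^{O(1)}$, because $k\le\log n/\log\log n$ and $\Delta^k\le\Delta^s\le n^{10}$. The $k$ steps take $5k\le6k-1$ \local\ rounds. Hence, for any seed sequence, the machine of a vertex can compute its output and its contribution to $\Phi_{s+k}(H')$. This contribution is an integer at most $\Delta^{1+s+k}=n^{O(1)}$. Lemma~\ref{lem:fix} finds a sequence with $\Phi_{s+k}(H')\le2m$, and the machines simulate the steps with it.
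\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $H=G$ and apply Lemma~\ref{lem:one} $C$ times. Prune $H$, set $s=C$ and $k=1$, and build $W_6(H)$ from the edge list by five joins. Let $K$ be the largest power of two not exceeding $\log n/\log\log n$. While $H$ is nonempty, do the following.
\begin{enumerate}
\item Perform $k$ steps by Lemma~\ref{lem:many}, and increase $s$ by $k$.
\item Prune $H$, and drop the walks that contain a vertex no longer in $H$.
\item If $k<K$ and $s\ge2Ck$, join the table of walks with itself and double $k$.
\end{enumerate}
At the start of every iteration, $H$ is pruned and $s$-good, $s\ge Ck$, and $W_{6k}(H)$ is stored. So Lemma~\ref{lem:many} applies. Every table $W_r(H)$ that we build has $r\le6s/C\le\alpha s/20$, and it fits in memory by Lemma~\ref{lem:walks}.

\emph{Rounds.} An iteration takes $O(1)$ rounds. Each value $k<K$ is used for at most $C$ iterations, in which $s$ grows from $Ck$ to $2Ck$. There are at most $\log\log n$ such values. Once $k=K$, each iteration increases $s$ by more than $\log n/(2\log\log n)$. As long as $H$ is nonempty it contains a high vertex, so $12^s\le\Phi_s(H)\le n^2$ and $s<\log n$. The loop therefore ends after $O(\log\log n)$ iterations.

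\emph{Correctness.} Let $R$ be $G\setminus\I$ (or $G\setminus\M$) for the current partial solution. We claim that $H$ is always an induced subgraph of $R$ and contains $N_R[v]$ for every $v$ with $\deg_R(v)\ge\tau^4$. This holds initially. A step preserves it, because the step deletes from $H$ exactly those of its vertices that leave $R$, and degrees in $R$ do not grow. Pruning preserves it, because every such $v$ is high in $H$.

By the claim and Lemma~\ref{lem:step}, each step adds an independent set (or a matching) of $R$, so $\I$ stays independent (and $\M$ stays a matching). At the end $H$ is empty, so all degrees in $R$ are below $\tau^4=(12\lambda^2)^4$.
\end{proof}

\appendix

\section{Primitives and Derandomization via All-to-All Communication}\label{app:tools}
\paragraph{Joins}
Our records have $O(\log n)$ words. Sort both tables by key, and count the records of each key. If a key occurs $i$ times in one table and $j$ times in the other, reserve $ij$ consecutive output positions for it by a prefix sum. Each position finds its key by predecessor search and computes the indices of its two records. It then fetches them by sorting the requests together with the records and running another predecessor search.

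\begin{proof}[Proof of Lemma~\ref{lem:fix}]
Maintain an interval of seeds on which the average of $F$ is at most $\E[F]$, beginning with all seeds. Split it into at most $q=\lceil n^{\alpha/2}\rceil$ nonempty intervals of nearly equal length. Machine $i$ sums $F_i$ over each of them, one seed at a time, and obtains a vector of $O(q)$ words. Add these vectors along a tree of machines with fan-in $q$. The tree has constant depth, and each machine receives $O(q^2)=O(n^\alpha)$ words. The root selects the interval of least average and broadcasts it down the tree. After $O(1)$ repetitions, one seed remains.
\end{proof}

\section{Graphs of Unknown Arboricity}\label{app:unknown}
When $\lambda$ is not given, \cite{FGG23} try doubly exponentially growing guesses in parallel, at the price of extra global memory. Our potential lets us try them in turn without restarting.

Run the algorithm with a guess $\mu$ in place of $\lambda$, initially $\mu=2$. The first claim of Lemma~\ref{lem:step} and all of Lemma~\ref{lem:walks} hold for any guess. Arboricity is needed for only two things:
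\begin{enumerate}
\item the bound $3\mu|U|$ on the number of pairs $(u,u')$ in Lemma~\ref{lem:one};
\item the bound $2m$ on the objective value of the seeds selected in Lemmas~\ref{lem:one} and~\ref{lem:many}.
\end{enumerate}
Test the first before performing the joins, and the second before deleting any vertex. Each test takes $O(1)$ rounds, and both succeed whenever $\mu\ge\lambda$. If a test fails, replace $\mu$ by $\mu^2$, prune $H$, update the table of walks if there is one, and repeat the failed call unless $H$ is now empty.

Raising $\mu$ only removes terms from $\Phi_s$ and raises the threshold for being high, so all invariants in the proof of Theorem~\ref{thm:main} persist. There are $O(\log\log n)$ failures, and the final guess is at most $\max(2,\lambda^2)$. The algorithm thus takes $O(\log\log n)$ rounds with linear global memory, and leaves maximum degree $O(\lambda^{16})$.

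\end{document}
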